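\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ray}{\mathcal{R}}
\newcommand{\dd}{\mathfrak{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[A short proof of inviscid damping and vorticity depletion]{A short proof of optimal linear inviscid damping and vorticity depletion for non-monotonic shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

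\begin{abstract}
Beekie, Chen and Jia recently established optimal pointwise inviscid damping and vorticity depletion for spectrally stable shear flows with two non-degenerate critical points on a rectangular torus. We give a short, self-contained proof under the same hypotheses. Damping follows from one pointwise bound on the third spectral derivative of the resolvent, used at distance about $1/t$ from the spectrum. Depletion then follows from damping. The method also gives their estimates for individual Fourier modes, with better dependence on the wave number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The vorticity and stream function of a planar ideal fluid obey
\begin{equation}\label{Euler}
\p_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0,\qquad \Delta\psi=\omega .
\end{equation}
Every shear flow is a steady state. A stable shear mixes perturbations of the vorticity, and the perturbation of the velocity decays as a result. Mixing is slow near a critical point of the shear. The linearized velocity nevertheless decays as fast as for a monotone flow, because the vorticity is depleted there. The optimal pointwise form of both effects, for general periodic shears with two critical points, was obtained by Beekie, Chen and Jia \cite{BCJ}. The purpose of this paper is to give a short proof of their theorem.

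\subsection{Main equations}
Let $\T=\R/2\pi\Z$ and $0<\kappa<1$. The linearization of \eqref{Euler} at the shear $(b(y),0)$ on $\T_{2\pi\kappa}\times\T$ is
\begin{equation}\label{lin}
\p_t\omega+b(y)\p_x\omega-b''(y)\p_x\psi=0,\qquad \Delta\psi=\omega .
\end{equation}
For $\kappa k\in\Z\setminus\{0\}$, the Fourier coefficients in $x$ satisfy
\begin{equation}\label{mode}
\p_t\omega_k+ikL_k\omega_k=0,\qquad (\p_y^2-k^2)\psi_k=\omega_k,\qquad L_k:=b-b''(\p_y^2-k^2)^{-1}.
\end{equation}

\subsection{Main results}
We work throughout under the hypotheses of \cite{BCJ}.

\begin{assumption}\label{As}
The function $b\in C^6(\T)$ has exactly two critical points $y_{1*},y_{2*}$, and $b''$ vanishes at neither. For each $\kappa k\in\Z\setminus\{0\}$, the operator $L_k$ on $L^2(\T)$ has no eigenvalue and no generalized embedded eigenvalue (Definition \ref{emb}).
\end{assumption}

The following is the main theorem of \cite{BCJ}.

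\begin{theorem}\label{thm1}
Let $\omega\in C([0,\infty),H^4(\T_{2\pi\kappa}\times\T))$ solve \eqref{lin} with initial value $\omega_0$. Suppose that $\int\omega_0(x,y)\,dx=0$ for every $y$ and that $\psi$ has mean zero.

(i) Inviscid damping: with $(u^x,u^y)=\nabla^\perp\psi$,
\[
\langle t\rangle^2\|\psi(t)\|_{L^\infty}+\langle t\rangle\|u^x(t)\|_{L^\infty}+\langle t\rangle^2\|u^y(t)\|_{L^\infty}\lesssim\|\omega_0\|_{H^4}.
\]

(ii) Vorticity depletion: one can write $\omega=\omega_{\rm loc}+\omega_{\rm nloc}$, where
\[
|\omega_{\rm loc}(t,x,y)|\lesssim\min_{j=1,2}|y-y_{j*}|^2\,\|\omega_0\|_{H^4},\qquad
|\omega_{\rm nloc}(t,x,y)|\lesssim\langle t\rangle^{-1}\|\omega_0\|_{H^4}.
\]
\end{theorem}

We also obtain the following estimates for each mode. Write $\omega_{0k}=\omega_k(0)$ and $M_k^2:=\sum_{j=0}^4|k|^{8-2j}\|\p_y^j\omega_{0k}\|_{L^2}^2$.

\begin{theorem}\label{thm2}
Solutions of \eqref{mode} satisfy, for all $t\ge0$ and $y\in\T$,
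\begin{subequations}
\begin{align}
|\psi_k|&\lesssim\langle t\rangle^{-2}|k|^{-7/2}M_k,\label{damp1}\\
|\p_y\psi_k|&\lesssim\big(\langle t\rangle^{-3/2}|k|^{-3}+\langle t\rangle^{-1}|b'||k|^{-5/2}\big)M_k,\label{damp2}\\
|\omega_k|&\lesssim\min\big(\langle t\rangle^{-1}|k|^{-5/2}+|b'|^2|k|^{-3/2},\,|k|^{-7/2}\big)M_k,\label{depl}\\
|\p_y(e^{iktb}\omega_k)|&\lesssim\min\big(\langle t\rangle^{-1/2}|k|^{-2}+|b'||k|^{-3/2},\,|k|^{-5/2}\big)M_k,\label{pro1}\\
|\p_y(e^{iktb}\psi_k)|&\lesssim\langle t\rangle^{-3/2}|k|^{-3}M_k,\label{pro2}\\
|(\p_y,k)^2(e^{iktb}\omega_k)|&\lesssim|k|^{-3/2}M_k.\label{pro3}
\end{align}
\end{subequations}
\end{theorem}

\begin{remark}
In \cite{BCJ} these six bounds carry an additional factor $|k|^{1/2+\theta}$ with $\theta>0$, and the last one is proved in $L^2$ only. The profile bounds \eqref{pro1}--\eqref{pro3} play no part in the proof of Theorem \ref{thm1}.
\end{remark}

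\subsection{Main Ideas and Outline}
For this discussion we ignore the dependence on $k$. Let $c_1,c_2$ be the critical values of $b$. For $\Im c>0$ let $\Psi(y,c)$ solve the Rayleigh equation with data $\omega_{0k}$. The proof has four ingredients.

\smallskip
\emph{Staying off the spectrum.} Theorem \ref{thm1} is reduced to the single estimate
\begin{equation}\label{idea}
|\p_c^3\Psi(y,c)|\lesssim|c-b(y)|^{-2}+|c-c_1|^{-2}+|c-c_2|^{-2}.
\end{equation}
The integral of the right side over the line $\Im c=1/t$ is $3\pi t$. Three integrations by parts in the inversion formula therefore give $|\psi_k|\lesssim t^{-2}$. No logarithm appears, and we need neither boundary values of $\Psi$ nor cancellation between the two sides of the spectrum.

\smallskip
\emph{Differentiating along the critical layer.} We commute the Rayleigh equation with $D=\p_c+v(y)\p_y$, where $v=1/b'$ near the critical layers. This creates no new singularity, so one uniform resolvent estimate controls all derivatives by induction. We return from $D$ to $\p_c$ only at the end.

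\smallskip
\emph{An explicit corrector.} The induction starts from quadratic vanishing at a critical point, which is obstructed by a term of size $y^2\log|y|$. We remove this term by subtracting a multiple of $(b-c)\log(b-c)$ and a quadratic polynomial. Both satisfy \eqref{idea} by inspection.

\smallskip
\emph{Damping implies depletion.} Once $|\psi_k|\lesssim t^{-2}$, the profile $e^{iktb}\omega_k$ converges at the rate $1/t$. Its limit is also the weak limit of $-k^2t^2|b'|^2e^{iktb}\psi_k$, and is therefore $O(|b'|^2)$.

\smallskip
Section \ref{sec:rep} contains the inversion formula and Section \ref{sec:lap} the resolvent estimate. We prove \eqref{idea} in Section \ref{sec:reg} and the theorems in Section \ref{sec:main}. Only textbook analysis is used without proof.

\subsection{Related results and comparison with existing literature}
Depletion for shear flows was discovered by Bouchet and Morita \cite{BM10}, who used it to predict the damping rates. Our last step runs this implication backwards. The first proofs are due to Wei, Zhang and Zhao \cite{WZZ19,WZZ20}. Ionescu, Iyer and Jia \cite{IIJ24} obtained depletion rates without symmetry, and Bian and Grenier \cite{BG24} obtained pointwise bounds with logarithmic losses. Chen, Jia, Wei and Zhang \cite{CJWZ25} reached the optimal rates for the Kolmogorov flow, with $H^3$ data, through an almost conserved quantity specific to that flow. See \cite{DJ26} for a recent extension of the theory to a dipole.

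To our knowledge the only earlier proof of Theorem \ref{thm1} is the one in \cite{BCJ}. It combines the modified Green's function of \cite{BCJ24}, a limiting absorption principle in a family of weighted spaces, and an inner problem whose contribution cancels across the spectrum. It then estimates the spectral density function and eight of its derivatives in each of two regimes, six of them after subtracting explicit singular expansions. The present proof dispenses with these constructions.

Several of our tools come from earlier work. Blow-up and compactness arguments for the limiting absorption principle go back to \cite{WZZ19}. The weights below, the use of the positive inverse-square potential and the subtraction of $\omega_{0k}/b''$ are found in \cite{IIJ24,BCJ}. The logarithmic obstruction is identified in \cite{BG24,BCJ}, and our corrector is a closed-form substitute for the inner solution of \cite{BCJ}. For monotone shears, regularity along the critical layer is exploited in \cite{J20}, and its counterparts in the time variable are the commutator methods of \cite{WZZhu,GNRS}. The field $X$ in Section \ref{sec:profile} is the good derivative of \cite{BCJ}. Inverting a Laplace transform at distance $1/t$ from the spectrum is a standard device of semigroup theory.

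\subsection{Notation}
Implicit constants depend only on $b$ and $\kappa$. We fix $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. By complex conjugation it suffices to treat $k>0$, and then $k>1$.

\begin{itemize}
\item \emph{Rescaled shear.} On $\T_{2\pi k}$ let $U(y):=k^2b(y/k)$, with critical points $y_j=ky_{j*}$ and critical values $c_j=U(y_j)$. These points are the unique maximum and minimum of $U$. With distances measured on the circle, we have uniformly in $k$
\begin{equation}\label{U}
\|U''\|_{C^4}\lesssim1,\qquad |U-c_j|\approx|y-y_j|^2,\qquad |U'|^2\approx\min_j|U-c_j|.
\end{equation}

\item \emph{Weights.} The spectral parameter satisfies $\Im c>0$ unless we say otherwise. Given $c$, we number the critical values so that $c_1$ is nearest to $c$, and put the origin at $y_1$. Set
\begin{gather*}
B:=U-c,\qquad \delta:=|c-c_1|^{1/2},\qquad \dd:=\min(|B|,\delta^2),\\
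\rho:=|y|+\delta,\qquad \ell:=\min(\rho,1),\qquad \mu:=1/(\rho\ell).
\end{gather*}
Thus $\dd$ is the distance from $c$ to $\{U(y),c_1,c_2\}$, and $\ell^2\mu\le1\le\rho^2\mu$. By \eqref{U},
\begin{equation}\label{geom}
\rho^2\approx|B|+\delta^2\approx|B|+|U'|^2,\qquad |\p_y^jU|\lesssim\rho\ell^{1-j}\quad(1\le j\le6).
\end{equation}
The local length scale is $\ell$, and each application of $D$ will cost a factor $\mu$.

\item \emph{Local norms.} Let $I_y$ be the interval with center $y$ and length $\ell(y)$. On $I_y$ the weights $\rho,\ell,\mu$ are comparable to their values at $y$. For integers $m\ge-1$ set
\[
\|u\|_{m,y}:=\|u(y+\ell(y)\,\cdot)\|_{H^m(-1/2,1/2)},\qquad \|h\|_*:=\sup_y\ell(y)^2\|h\|_{-1,y}.
\]
We freely use $\|u\|_{L^\infty(I_y)}\lesssim\|u\|_{1,y}$, $\|u'\|_{m-1,y}\lesssim\ell^{-1}\|u\|_{m,y}$, and $\|au\|_{m,y}\lesssim\|a\|_{1,y}\|u\|_{m,y}$ for $|m|\le1$.

\item \emph{Interpolation.} On any bounded interval $J$,
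\begin{equation}\label{interp}
\|u'\|_{L^\infty(J)}\lesssim|J|^{-1}\|u\|_{L^\infty(J)}+|J|\,\|u''\|_{L^\infty(J)}.
\end{equation}
\end{itemize}

\section{Spectral property and representation formula}\label{sec:rep}

For a real function $\beta$ with simple zeros we write
\[
\frac1{\beta-i0}={\rm P.V.}\frac1\beta+i\pi\sum_{\beta(z)=0}\frac{\boldsymbol\delta_z}{|\beta'(z)|},
\]
where $\boldsymbol\delta_z$ is the Dirac mass at $z$.

\begin{definition}[\cite{WZZ19,BCJ}]\label{emb}
A number $\lambda\in b(\T)$ is a generalized embedded eigenvalue of $L_k$ if it is an eigenvalue, or if it is not a critical value and the equation
\[
(k^2-\p_y^2)u+\frac{b''u}{b-\lambda-i0}=0
\]
has a nonzero solution $u\in H^1(\T)$.
\end{definition}

We scale the wave number to one by setting
\begin{equation}\label{scale}
\tilde\omega(s,y):=\omega_k(ks,y/k),\qquad \tilde\psi(s,y):=k^2\psi_k(ks,y/k),\qquad w_0:=\tilde\omega(0).
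\end{equation}
Then $(\p_y^2-1)\tilde\psi=\tilde\omega$ and $\p_s\tilde\omega+iL\tilde\omega=0$, where $L:=U-U''(\p_y^2-1)^{-1}$. Moreover $\|w_0\|_{H^4}=k^{-7/2}M_k$. By linearity we normalize
\[
\|w_0\|_{H^4(\T_{2\pi k})}=1 .
\]

On $H^4$ the operator $L$ is a compact perturbation of multiplication by $U$, and it has no eigenvalues. Its spectrum therefore lies in the range $\Sigma$ of $U$. The functions
\[
\Omega(\cdot,c):=(c-L)^{-1}w_0\in H^4,\qquad \Psi(\cdot,c):=(\p_y^2-1)^{-1}\Omega(\cdot,c)\in H^6
\]
are holomorphic in $c\notin\Sigma$ and vanish at infinity. They satisfy
\begin{equation}\label{ray}
\Ray\Psi:=-\Psi''+\Psi+\frac{U''}{B}\Psi=\frac{w_0}{B},\qquad \Omega=\frac{U''\Psi-w_0}{B}.
\end{equation}
Integrating along a contour around $\Sigma$, we have
\begin{equation}\label{rep}
(\tilde\omega,\tilde\psi)(s,y)=\frac1{2\pi i}\oint e^{-ics}(\Omega,\Psi)(y,c)\,dc .
\end{equation}

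\begin{lemma}\label{contour}
Fix $y$, an integer $n\ge1$ and $p>1$. Let $G$ be holomorphic off $\Sigma$ and vanish at infinity, and suppose that $|G^{(n)}(c)|\le\dd^{-p}$ for $\Im c>0$. Then
\[
\Big|\oint e^{-ics}G(c)\,dc\Big|\lesssim_p s^{p-1-n}\qquad\text{for all }s>0.
\]
\end{lemma}

\begin{proof}
Integrate by parts $n$ times. Take as contour a long segment of the line $\Im c=1/s$, closed by a semicircle below it. On this contour $|e^{-ics}|\le e$, and the semicircle contributes nothing in the limit because $G^{(n)}=O(|c|^{-2})$. On the line, $\dd^{-p}$ is at most the sum of three terms $|c-a|^{-p}$ with $a$ real. Each has integral $C_ps^{p-1}$.
\end{proof}

The next two sections prove the precise form of \eqref{idea}.

\begin{proposition}\label{key}
For all $y$ and $\Im c>0$ we have $|\p_c^3\Psi(y,c)|\lesssim\dd^{-2}$.
\end{proposition}

\section{The Limiting Absorption Principle}\label{sec:lap}

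\subsection{Local estimates}
We use the Plemelj formula in the following form. Suppose that $\beta_n\to\beta$ in $C^2$ on a compact interval, that each $\Im\beta_n$ is a negative constant, and that $\beta,\beta'$ have no common zero. Then
\begin{equation}\label{plemelj}
\frac1{\beta_n}=\frac{\overline{\beta_n}+\beta_n'\,(\log\beta_n)'}{|\beta_n|^2+(\beta_n')^2}\longrightarrow\frac1{\beta-i0}\qquad\text{strongly in }H^{-1}.
\end{equation}
Indeed, $\log\beta_n$ converges almost everywhere and is bounded in $L^4$, so it converges in $L^2$. If $\beta$ is not real, the limit is simply $1/\beta$.

\begin{lemma}\label{local}
We have $\|1/B\|_{-1,y}\lesssim\mu$, and for $u\in H^1(I_y)$,
\begin{equation}\label{elliptic}
\|u\|_{1,y}\lesssim\|u\|_{L^\infty(I_y)}+\ell^2\|\Ray u\|_{-1,y}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the functions $\beta(z):=\mu(y)B(y+\ell(y)z)$ on $|z|\le1/2$, for all $k,c,y$. By \eqref{geom}, $\beta'$ is bounded in $C^2$ and $|\beta|+|\beta'|\gtrsim1$. Every sequence of them has a subsequence which either tends uniformly to infinity or converges in $C^2$. By \eqref{plemelj}, the family $\{1/\beta\}$ is precompact in $H^{-1}$. This proves the first claim.

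Precompactness also lets us split $1/\beta$ into a part of size $\eta$ in $H^{-1}$ and a part of size $C_\eta$ in $L^2$, for any $\eta>0$. In the variable $z$,
\[
u_{zz}=\ell^2u+\ell^2\mu\,U''u/\beta-\ell^2\Ray u .
\]
Hence $\|u_{zz}\|_{H^{-1}}\lesssim\eta\|u\|_{H^1}+C_\eta\|u\|_{L^\infty}+\ell^2\|\Ray u\|_{H^{-1}}$. Since $\|u\|_{H^1}\lesssim\|u\|_{L^\infty}+\|u_{zz}\|_{H^{-1}}$, a small $\eta$ gives \eqref{elliptic}.
\end{proof}

\subsection{The equation near a critical point}
By Taylor's formula there are constants $C_0,K\ge1$ and $0<r_0\le1/(2C_0)$ such that
\begin{equation}\label{pot}
\Big|\frac{U''}B-\frac2{y^2}\Big|\le C_0\Big(\frac1{|y|}+\frac{\delta^2}{y^4}\Big)\le\frac1{y^2}\qquad\text{for }K\delta\le|y|\le r_0,\ y\ne0 .
\end{equation}
Here and in the next lemma we allow $c=c_1$, that is, $\delta=0$.

\begin{lemma}\label{barrier}
Let $0<a<r\le r_0$ with $a\ge K\delta$. Suppose that $u$ is continuous for $a\le|y|\le r$, and of class $C^2$ with $|\Ray u|\le|y|/r$ in the interior. If $|u(\pm r)|\le r^2$ and $|u(\pm a)|\le m$, then
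\[
|u(y)|\lesssim y^2+m\,(a/|y|)^{1/2}\qquad\text{for }a\le|y|\le r.
\]
\end{lemma}

\begin{proof}
Let $V:=\Re(U''/B)$ and
\[
W:=(2y^2-|y|^3/r)+2C_0\delta^2+m\,(a/|y|)^{1/2}.
\]
By \eqref{pot}, the operator $-\p_y^2+V$ maps the three summands to functions bounded below by
\[
4|y|/r-2C_0|y|-2C_0\delta^2/y^2,\qquad 2C_0\delta^2/y^2,\qquad 0,
\]
respectively. Thus $-W''+VW\ge|y|/r$. Where $u\ne0$ we have $|u|''\ge(1+V)|u|-|y|/r$. Since $V>0$, the function $|u|-W$ has no positive interior maximum. It is nonpositive at the endpoints, so $|u|\le W$.
\end{proof}

The next lemma is Rayleigh's inflection point argument for a parabola.

\begin{lemma}\label{liouville}
Let $r\ge0$, $\Im\gamma\ge0$ and $Q(z):=r^2+2/(z^2-\gamma-i0)$. Suppose that $w\in H^1_{\rm loc}$ solves $w''=Qw$ on $\R$, or on $\R\setminus\{0\}$ if $\gamma=0$, and that $|w|$ attains its supremum. Then $w=0$.
\end{lemma}

\begin{proof}
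Away from the poles of $Q$ we have $\frac12(|w|^2)''=|w'|^2+(\Re Q)|w|^2$. If $\gamma\le0$, then $Q>0$ and $|w|^2$ has no positive maximum.

For other $\gamma$ we still have $\Re Q>0$ near $\pm\infty$. There $|w|^2$ is convex and bounded, so its derivative is bounded, and hence $w'\in L^2(\R)$. Test the equation with $\zeta(z/N)\overline w$, take imaginary parts and let $N\to\infty$. Since $\Im Q$ is a nonnegative measure, $w$ vanishes on its support. This settles the case $\Im\gamma>0$.

If $\gamma>0$, we have found that $w(\pm\sqrt\gamma)=0$. On each half-line $|z|>\sqrt\gamma$ the function $|w|^2$ is convex and bounded, so it vanishes. Hardy's inequality gives $w''\in L^2$, whence $w'(\sqrt\gamma)=0$. For $0<z<\sqrt\gamma$ we have $|w''(z)|\le C\sup_{[z,\sqrt\gamma]}|w'|$. By Gronwall's inequality $w=0$ there, and therefore on all of $(-\sqrt\gamma,\sqrt\gamma)$.
\end{proof}

\subsection{The uniform estimate}

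\begin{proposition}\label{lap}
For all $k$, $\Im c>0$ and $u\in H^1(\T_{2\pi k})$,
\[
\sup_y\|u\|_{1,y}\lesssim\|\Ray u\|_* .
\]
\end{proposition}

\begin{proof}
By \eqref{elliptic} it suffices to bound $\|u\|_{L^\infty}$. Suppose that there are $k_n$, $c^{(n)}$, $u_n$ and points $x_n\in[-\pi k_n,\pi k_n]$ with
\[
\|u_n\|_{L^\infty}=|u_n(x_n)|=1,\qquad \|\Ray u_n\|_*\to0 .
\]
By \eqref{elliptic}, $\|u_n\|_{1,y}\lesssim1$. After passing to a subsequence, the origin always corresponds to the same critical point of $b$, the sequence $k_n$ is constant or tends to infinity, and $r_n:=|x_n|+\delta_n\to r\in[0,\infty]$. In each case below we extract a limit, weakly in $H^1_{\rm loc}$ and locally uniformly, whose modulus attains the maximum value $1$. The potentials converge strongly in $H^{-1}_{\rm loc}$, so the equation passes to the limit.

\emph{Case 1: $r=\infty$.} At bounded distance from $x_n$ we have $\ell=1$ for large $n$, and $\mu\to0$. By Lemma \ref{local}, $u_n(x_n+\cdot)$ tends to a bounded solution of $w''=w$ on $\R$. Such a solution is zero, a contradiction.

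\emph{Case 2: $r<\infty$ and $r_n/k_n\to0$.} We may assume that, in $C^2_{\rm loc}(\R)$,
\[
r_n^{-2}B_n(r_nz)\to\tfrac12b''(y_{1*})(z^2-\gamma).
\]
Here $\gamma=0$ exactly when $\delta_n/r_n\to0$, and in that case $|x_n|/r_n\to1$. On compact subsets of $\R$, or of $\R\setminus\{0\}$ if $\gamma=0$, the length $\ell(r_nz)$ is comparable to $r_n$. By \eqref{plemelj}, the limit of $u_n(r_nz)$ or its complex conjugate satisfies the hypotheses of Lemma \ref{liouville}. This is again a contradiction.

\emph{Case 3: $0<r<\infty$ and $k_n=k$.} We may assume that $c^{(n)}\to c$. If $c\ne c_1$, then by \eqref{plemelj} the limit $u\in H^1(\T_{2\pi k})$ solves $-u''+u+U''u/(U-c-i0)=0$. Thus $c/k^2$ is an eigenvalue of $L_k$ if $c\notin\Sigma$, and a generalized embedded eigenvalue if $c\in\Sigma$.

If $c=c_1$, then $x_n$ stays away from $0$, and $u$ is a bounded nonzero solution of $\Ray u=0$ away from $0$. Apply Lemma \ref{barrier} to $r_0^2u$ on $a\le|y|\le r_0$ and let $a\to0$. We find $|u|\lesssim y^2$. The equation then shows that $u''$ is bounded, and $u(0\pm)=u'(0\pm)=0$. Hence $u\in H^2(\T_{2\pi k})$, and $u''-u$ is an eigenfunction of $L$. Each alternative contradicts Assumption \ref{As}.
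\end{proof}

\subsection{Quadratic vanishing}

\begin{lemma}\label{quad}
Let $0<r\le r_0$ and suppose that $\|u\|_{1,y}\le r^2$ for all $y$. Suppose also that $\Ray u=F/B$ on $(-r,r)$, where $\|F\|_{1,y}\le\rho^3/r$ for $|y|\le r$. Then $\|u\|_{1,y}\lesssim\rho^2$ for all $y$.
\end{lemma}

\begin{proof}
Let $N\ge K$ be a large constant, fixed below. The conclusion is trivial where $\rho\gtrsim r$, so we may assume $N\delta\le r/10$. Put $m:=\sup_{|y|\le K\delta}|u|$. For $K\delta\le|y|\le r$ we have $|F/B|\lesssim|y|/r$, and Lemma \ref{barrier} gives
\begin{equation}\label{neck}
|u(y)|\lesssim y^2+m\,(\delta/|y|)^{1/2}.
\end{equation}
With $\zeta_N(y):=\zeta(y/(N\delta))$ we have
\[
\Ray(\zeta_Nu)=\zeta_NF/B-2(\zeta_N'u)'+\zeta_N''u .
\]
By Lemma \ref{local}, $\|\zeta_NF/B\|_*\lesssim N^2\delta^2$. The other two terms are supported where $|y|\approx\ell\approx N\delta$. Proposition \ref{lap} and \eqref{neck} therefore yield
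\[
m\lesssim N^2\delta^2+N^{-1/2}m,
\]
with a constant independent of $N$. Fixing $N$ large, we get $m\lesssim\delta^2$. Thus $|u|\lesssim\rho^2$ for $|y|\le r$, and \eqref{elliptic} gives the conclusion for $|y|\le r/2$, which suffices.
\end{proof}

\section{Bounds on \texorpdfstring{$\Psi$}{Psi} and higher order spectral regularity}\label{sec:reg}

Fix $c$ with $\Im c>0$. The weights, and the functions $\chi$ and $v$ below, are frozen at this value of $c$. The derivative $\p_c$ acts only on the holomorphic dependence of $B$, $\Psi$ and the functions built from them. All estimates are asserted at the fixed value.

\subsection{The vector field}
Define
\[
\chi:=\zeta(4|B|/\delta^2),\qquad v:=\chi/U',\qquad D:=\p_c+v\p_y .
\]
By \eqref{U} and \eqref{geom}, $|U'|\approx\delta\approx\rho$ on the support of $\chi$, while $|B|\approx\rho^2$ on the support of $1-\chi$. Hence
\begin{equation}\label{v}
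|\p_y^j\chi|+\rho|\p_y^jv|\lesssim\ell^{-j}\quad(j\le5),\qquad DB=\chi-1 .
\end{equation}
In the rescaled variable $z$ on $I_y$, the field $v\p_y$ is therefore $\mu\p_z$ times a function bounded in $C^5$. For $1\le n\le3$, the function $D^nB$ is supported where $|B|\approx\rho^2$, and $\|D^nB\|_{1,y}\lesssim\mu^{n-1}\le\mu^n\rho^2$. Together with Lemma \ref{local} this gives, for $0\le n\le3$ and $h$ independent of $c$,
\begin{equation}\label{Drules}
\|D^nh\|_{1,y}\lesssim\mu^n\|h\|_{4,y},\qquad
|D^n(1/B)|\lesssim\mu^n/|B|,\qquad
\|D^n(1/B)\|_{-1,y}\lesssim\mu^{n+1}.
\end{equation}
Note that $\|U''\|_{4,y}+\|w_0\|_{4,y}\lesssim1$.

\subsection{The corrector}
Fix $\delta_0\le1/4$ so small that $\delta<\delta_0$ implies $|B|\gtrsim1$ and $\chi=0$ on $|y|\ge1/8$. We call $c$ \emph{degenerate} if $\delta<\delta_0$, and \emph{non-degenerate} otherwise. Write
\[
\Psi=\phi+\zeta(y)\Phi,
\]
where $\Phi:=0$ in the non-degenerate case. In the degenerate case we set
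\[
\Phi:=\alpha B\log B+q(y),\qquad \alpha:=\frac{(1-\p_y^2)(w_0/U'')(0)}{3U''(0)},
\]
where $q$ is the second order Taylor polynomial at $0$ of $(w_0+\alpha|U'|^2)/U''$. The number $\alpha$ and the coefficients of $q$ are $O(1)$.

\begin{lemma}\label{source}
We have $\Ray\phi=F/B$, where $|F'|\lesssim\ell^2$ and $\|D^nF\|_{1,y}\lesssim\ell^3\mu^n$ for $0\le n\le3$.
\end{lemma}

\begin{proof}
By \eqref{ray}, $F=w_0-B\Ray(\zeta\Phi)$. In the non-degenerate case $F=w_0$ and $\ell\approx1$, so \eqref{Drules} applies.

Suppose that $c$ is degenerate. If $|y|\ge1/2$, then $\ell\approx1$ and $D=\p_c$ on $I_y$. If $I_y$ also meets the support of $\zeta$, then $|B|\approx\mu\approx1$ on it. The bounds follow in this range.

If $|y|\le1/2$, then $\ell=\rho$, $\mu=\rho^{-2}$, and $\zeta=1$ on $I_y$. From the identity
\[
B\Ray(B\log B)=-|U'|^2-U''B+B^2\log B
\]
we obtain $F=F_0+BF_1-\alpha B^2\log B$, where
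\[
F_0:=w_0+\alpha|U'|^2-U''q,\qquad F_1:=\alpha U''+q''-q .
\]
These two functions are independent of $c$ and bounded in $H^4(-1,1)$. The choice of $q$ gives $F_0(0)=F_0'(0)=F_0''(0)=0$, and the choice of $\alpha$ gives
\[
F_1(0)=3\alpha U''(0)+(\p_y^2-1)(w_0/U'')(0)=0 .
\]
Thus $\|F_0\|_{4,y}\lesssim\rho^3$ and $\|F_1\|_{4,y}\lesssim\rho$. The bounds for $F_0+BF_1$ now follow from \eqref{Drules} and $\|D^nB\|_{1,y}\lesssim\rho^{2-2n}$. For the last term, use the chain rule, the bound $|\p_B^j(B^2\log B)|\lesssim|B|^{3/2-j}$ for $|B|\lesssim1$, and the fact that $|B|\approx\rho^2$ on the support of $DB$.
\end{proof}

\subsection{Commutation}
We have $[D,\p_y^2]=-2v'\p_y^2-v''\p_y$. Applying $D^n$, $n\le3$, to the equation for $\phi$ and using \eqref{v}, we obtain on $I_y$
\begin{equation}\label{comm}
(D^n\phi)''=D^n\phi+D^n\Big(\frac{U''\phi-F}{B}\Big)+\sum_{j<n}\mu^{n-j}\big(a_{nj}\p_y^2+\ell^{-1}\tilde a_{nj}\p_y\big)D^j\phi,
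\end{equation}
where $\|a_{nj}\|_{1,y}+\|\tilde a_{nj}\|_{1,y}\lesssim1$. Set
\[
A_n:=\delta^{-3}\rho^{-1}\mu^{n-3}.
\]

\begin{lemma}\label{Dn}
We have $\|D^n\phi\|_{1,y}\lesssim A_n$ for $n\le2$, and
\begin{equation}\label{D3}
\|D^3\phi\|_{1,y}\lesssim\delta^{-4},\qquad \ell^2\|\Ray D^3\phi\|_{-1,y}\lesssim\mu\,\delta^{-3}\min(\delta,1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{comm}, \eqref{Drules} and Lemma \ref{source},
\begin{equation}\label{induct}
\ell^2\|\Ray D^n\phi\|_{-1,y}\lesssim\ell^5\mu^{n+1}+\sum_{j<n}\mu^{n-j}\|D^j\phi\|_{1,y}.
\end{equation}
In the non-degenerate case $\ell\approx1$ and $\mu\lesssim1/\delta$. Proposition \ref{lap} and induction give $\|D^n\phi\|_{1,y}\lesssim\delta^{-n-1}$.

In the degenerate case $\mu\le\ell^{-2}\le\delta^{-2}$. Proposition \ref{lap} gives $\|\phi\|_{1,y}\lesssim1$, and Lemma \ref{quad} with $r=r_0$ improves this to $\|\phi\|_{1,y}\lesssim\ell^2$. For $n=1,2,3$ in turn, the right side of \eqref{induct} is then $O(1)$, $O(\mu)$ and $O(\mu\delta^{-2})$, and Proposition \ref{lap} gives
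\[
\|D\phi\|_{1,y}\lesssim1,\qquad \|D^2\phi\|_{1,y}\lesssim\delta^{-2},\qquad \|D^3\phi\|_{1,y}\lesssim\delta^{-4}.
\]
In both cases the stated bounds follow, because $\rho\ge\delta$ and $\ell\ge\min(\delta,1)$.
\end{proof}

The equation now gives pointwise bounds on $y$-derivatives. They degenerate at the critical layer, at a rate measured by
\[
\tau:=\dd/\delta^2\approx|B|/\rho^2,\qquad 0<\tau\le1 .
\]

\begin{lemma}\label{point}
For $n\le2$ we have
\[
\ell|\p_yD^n\phi|+\ell^2|\p_y^2D^n\phi|\lesssim A_n/\tau,\qquad \ell^3|\p_y^3\phi|\lesssim A_0/\tau^2 .
\]
\end{lemma}

\begin{proof}
Fix $y$, and let $J\subset I_y$ be the interval centered at $y$ whose length is a small constant times $\tau\ell$. Since $|U'|\lesssim\rho$, we have $|B|\approx\tau\rho^2\ge\tau/\mu$ on $J$. Note that $\ell^5\mu^{n+1}\le A_n$. By \eqref{Drules} and Lemmas \ref{source} and \ref{Dn},
\begin{equation}\label{quot}
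\ell^2\Big|D^n\Big(\frac{U''\phi-F}B\Big)\Big|\lesssim A_n/\tau\qquad\text{on }J .
\end{equation}
We prove the first bound on all of $J$ by induction on $n$. The estimate for $\p_y^2D^n\phi$ follows from \eqref{comm}, \eqref{quot} and the induction hypothesis. The estimate for $\p_yD^n\phi$ then follows from \eqref{interp} and $|D^n\phi|\lesssim A_n$. Finally,
\[
\phi'''=\phi'+\frac{(U''\phi-F)'}B-\frac{U'}B\cdot\frac{U''\phi-F}B .
\]
The second bound follows from the first, from \eqref{quot}, and from $|F'|\lesssim\ell^2$ and $\ell|U'/B|\lesssim1/\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The fields $D$ and $v\p_y$ commute, so
\[
\p_c^3\phi=D^3\phi+\sum_{j=1}^3\binom3j(-v\p_y)^jD^{3-j}\phi .
\]
The first term is $O(\delta^{-4})$ by \eqref{D3}. By \eqref{v} and Lemma \ref{point}, the others are bounded by a constant times $\mu^jA_{3-j}\tau^{-2}=\delta^{-3}\rho^{-1}\tau^{-2}$. Hence $|\p_c^3\phi|\lesssim\delta^{-4}\tau^{-2}=\dd^{-2}$. In the degenerate case the corrector adds $\zeta\p_c^3\Phi=\alpha\zeta B^{-2}=O(\dd^{-2})$.
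\end{proof}

\section{Proof of Main Results}\label{sec:main}

Introduce the profiles $f:=e^{isU}\tilde\omega$ and $g:=e^{isU}\tilde\psi$. They satisfy
\begin{equation}\label{profile}
\p_sf=iU''g,\qquad f=(\p_y-isU')^2g-g .
\end{equation}
We prove each estimate in the rescaled variables. To return to the original ones by \eqref{scale}, multiply by $k^{-7/2}M_k$, by a further $k^{-2}$ for the stream function, and by $k$ for each $y$-derivative. Then use $U'=kb'$ and $\langle s\rangle\ge\langle t\rangle/k$.

\subsection{Proof of \eqref{damp1}}
Proposition \ref{key}, formula \eqref{rep} and Lemma \ref{contour} with $(n,p)=(3,2)$ give $|\tilde\psi|\lesssim s^{-2}$. For $s\le1$, the inequality $\|g\|_{L^\infty}\le\|f\|_{L^\infty}$ and Gronwall's inequality in \eqref{profile} show that $f$ and $g$ are bounded. Thus
\begin{equation}\label{decay}
|\tilde\psi(s,y)|=|g(s,y)|\lesssim\langle s\rangle^{-2},
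\end{equation}
which gives \eqref{damp1}.

\subsection{Proof of \eqref{depl} and \eqref{damp2}}
By \eqref{profile} and \eqref{decay}, $f$ is bounded and converges uniformly to a continuous function $f_\infty$ at the rate $\langle s\rangle^{-1}$. Moreover
\[
f+s^2|U'|^2g=g''-2is(U'g)'+isU''g-g,
\]
and by \eqref{decay} the right side tends to zero in distributions as $s\to\infty$. So $f_\infty$ is the weak limit of $-s^2|U'|^2g$, and a second use of \eqref{decay} gives
\begin{equation}\label{finf}
|f_\infty|\lesssim|U'|^2,\qquad |f-f_\infty|\lesssim\langle s\rangle^{-1}.
\end{equation}
With $\sigma:=\langle s\rangle^{-1/2}+|U'|$ we conclude that
\begin{equation}\label{fsize}
|\tilde\omega|=|f|\lesssim\min(\sigma,1)^2,
\end{equation}
which gives \eqref{depl}.

Next, $|\p_y^2\tilde\psi|\le|\tilde\omega|+|\tilde\psi|\lesssim\sigma^2$. Apply \eqref{interp} on an interval about $y$ of length $1/(\langle s\rangle\sigma(y))\le\sigma(y)$. On this interval $\sigma\lesssim\sigma(y)$. We obtain $|\p_y\tilde\psi|\lesssim\sigma/\langle s\rangle$, which gives \eqref{damp2}.

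\subsection{Proof of Theorem \ref{thm1}}
The zero modes of $\omega$ and $\psi$ vanish by hypothesis. By the Cauchy--Schwarz inequality, $\sum_k|k|^{-3/2}M_k\lesssim\|\omega_0\|_{H^4}$. Part (i) follows by summing \eqref{damp1} and \eqref{damp2}.

For part (ii), let $f_{k,\infty}:=\lim_{t\to\infty}e^{iktb}\omega_k$. In the original variables \eqref{finf} gives
\[
|f_{k,\infty}|\lesssim|b'|^2|k|^{-3/2}M_k,\qquad |\omega_k-e^{-iktb}f_{k,\infty}|\lesssim\langle t\rangle^{-1}|k|^{-5/2}M_k .
\]
Since $|b'|\lesssim\min_j|y-y_{j*}|$, we may take
\[
\omega_{\rm loc}:=\sum_ke^{ik(x-tb(y))}f_{k,\infty}(y),\qquad \omega_{\rm nloc}:=\omega-\omega_{\rm loc}.
\]
This completes the proof of Theorem \ref{thm1}. \qed

\subsection{Proof of \eqref{pro1}--\eqref{pro3}}\label{sec:profile}
The profile bounds require some decay of $D^3\phi$ away from the critical point.

\begin{lemma}\label{tail}
We have $|U'D^3\phi|\lesssim\delta^{-3}$.
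\end{lemma}

\begin{proof}
Write $u:=D^3\phi$ and $h:=\Ray u$. We first show that
\begin{equation}\label{lu}
\ell(y)|u(y)|\lesssim\delta^{-3}.
\end{equation}
By \eqref{D3} we may assume that $c$ is degenerate and $|y|\ge\delta$. The map $\Ray:H^1\to H^{-1}$ is injective and Fredholm of index zero, hence invertible. Let $G:=\Ray^{-1}\boldsymbol\delta_y$. Proposition \ref{lap} gives $\|G\|_{1,z}\lesssim\ell(y)$ for all $z$. Lemma \ref{quad}, with $r=r_0\ell(y)\le|y|$ and $F=0$, then gives
\[
\|G\|_{1,z}\lesssim\rho(z)^2/\ell(y).
\]
By \eqref{D3} and Proposition \ref{lap}, $\Ray^{-1}((1-\zeta)h)=O(\delta^{-2})$. The rest of $u(y)$ equals $\int G\zeta h$, because $\Ray$ is its own transpose. Split this integral by a partition of unity adapted to intervals $I_z$, with boundedly many intervals for each dyadic value of $\rho(z)\ge\delta$. By \eqref{D3}, each piece is at most a constant times
\[
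\ell(z)\|G\|_{1,z}\|h\|_{-1,z}\lesssim\frac{1}{\delta^2\ell(y)\rho(z)} .
\]
Summing proves \eqref{lu}.

Now $\Ray(U'u)=U'h-2(U''u)'+U'''u$. By \eqref{D3} and \eqref{lu}, $\|\Ray(U'u)\|_*\lesssim\delta^{-3}$, and Proposition \ref{lap} finishes the proof.
\end{proof}

Let $X:=\p_y+U'\p_c$. This field commutes with $\p_c$, and $XB=0$.

\begin{lemma}\label{Xbounds}
We have $|\p_c^2X\Psi|\lesssim\dd^{-3/2}$ and $|\p_cX^2\Omega|\lesssim\dd^{-2}$.
\end{lemma}

\begin{proof}
Let $j,n\le2$ with $j+n\le3$. In $X^j\p_c^n\phi$ substitute
\[
X=U'D+(1-\chi)\p_y,\qquad \p_c=D-v\p_y,
\]
and move each $D$ to the right. We obtain $(U')^jD^{j+n}\phi$ plus terms $a\,\p_y^iD^m\phi$, where $m\le2$, $i+m\le3$ and $|a|\lesssim\ell^{i-j}\mu^{n-m}$. Where $|B|<\delta^2/4$ we have $\chi=1$, so only $i\le n$ occurs. Elsewhere $\tau\approx1$. Lemmas \ref{Dn}, \ref{point} and \ref{tail} therefore give
\[
|X^j\p_c^n\phi|\lesssim\ell^{-j}A_n\,\tau^{-\min(n,1)}.
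\]
For $n=2,1,0$ the right side is at most $1/(\delta\dd)$, $\rho/(\delta\dd)$ and $\rho^3/\delta^3$, respectively. Since $\dd\le\delta^2$ and $|B|/\dd\approx\rho^2/\delta^2\ge1$, we get
\begin{equation}\label{Xphi}
|X\p_c^2\phi|\lesssim\dd^{-3/2},\qquad |X^j\p_c\phi|\lesssim|B|\,\dd^{-2},\qquad |X^j\phi|\lesssim|B|^2\dd^{-2}\qquad(j\le2).
\end{equation}
In the degenerate case $X^j(\zeta\Phi)=\alpha\zeta^{(j)}B\log B+(\zeta q)^{(j)}$ is supported where $\dd\le|B|\lesssim1$, and obeys the same bounds. So \eqref{Xphi} holds with $\Psi$ in place of $\phi$. This proves the first claim. The second follows from \eqref{Xphi} as well, since \eqref{ray} gives
\[
\p_cX^2\Omega=\frac{X^2(U''\p_c\Psi)}B+\frac{X^2(U''\Psi)-w_0''}{B^2}.\qedhere
\]
\end{proof}

An integration by parts in \eqref{rep} shows that applying $\p_y+isU'$ to $(\tilde\omega,\tilde\psi)$ amounts to applying $X$ to $(\Omega,\Psi)$. Lemma \ref{Xbounds}, and Lemma \ref{contour} with $(n,p)=(2,3/2)$ and $(1,2)$, now give
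\[
|\p_yg|\lesssim s^{-3/2},\qquad |\p_y^2f|\lesssim1 .
\]
The first bound gives \eqref{pro2} for $t\ge1$. For $t\le1$ we have $s|U'|\lesssim1$, so $|\p_yg|\lesssim|\p_y\tilde\psi|+|\tilde\psi|\lesssim1$ by \eqref{interp} on a unit interval, and this suffices.

Finally, \eqref{fsize} and \eqref{interp}, on an interval of length $\min(\sigma,1)$, give $|\p_yf|\lesssim\min(\sigma,1)$. This proves \eqref{pro1}. We have also shown that $|f|+|\p_yf|+|\p_y^2f|\lesssim1$, which is \eqref{pro3}. The proof of Theorem \ref{thm2} is complete. \qed

\end{document}
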